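\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\lcm}{\operatorname{lcm}}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\U{\mathbb U}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cS{\mathcal S}

\begin{document}

\title[Rational matrices and the divisor bound]
{Counting rational matrices with the divisor bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Afifurrahman, Kuperberg, Ostafe and Shparlinski have estimated how many matrices of Farey or Egyptian fractions of height at most $H$ can share a rank, a determinant or a characteristic polynomial. We give short elementary proofs of all six of their main theorems. The only result quoted in the proofs of the upper bounds is the divisor bound. For Egyptian fractions, the simpler arguments also improve an exponent in each of the three problems.
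\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up}
For an integer $H\ge 2$, the \emph{Farey fractions} and the \emph{Egyptian fractions} of height at most $H$ form the sets
\begin{align*}
\cF(H)&=\{a/b:~a,b\in\Z,\ |a|\le H,\ 1\le b\le H\},\\
\cE(H)&=\{1/b:~b\in\Z,\ 1\le |b|\le H\}.
\end{align*}
As in~\cite{AKOS}, we label these two settings by $\U=\Q$ and $\U=\Z^{-1}$. To treat them together, we put
\[
(\cS,N)=\begin{cases}
(\cF(H),H^2),&\text{if }\U=\Q,\\
(\cE(H),H),&\text{if }\U=\Z^{-1},
\end{cases}
\]
so that $\cS$ has $O(N)$ elements. Among the matrices with entries in $\cS$, we consider
\begin{itemize}
\item the set $\cL_{m,n,r}(\U;H)$ of $m\times n$ matrices of rank $r$;
\item the set $\cD_n(\U;H,\delta)$ of $n\times n$ matrices of determinant $\delta$;
\item the set $\cP_n(\U;H,f)$ of $n\times n$ matrices with characteristic polynomial $f=X^n+f_{n-1}X^{n-1}+\cdots+f_0$.
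\end{itemize}
The main results of Afifurrahman, Kuperberg, Ostafe and Shparlinski~\cite[Theorems~2.1--2.6]{AKOS} bound the sizes of these sets. We reprove all of them, in the same or a stronger form.

\subsection{Motivation and approach}
The difficulty of the proofs in~\cite{AKOS} is concentrated in four places, and we replace the argument in each.

First, the general bounds over $\Q$ rest on a theorem of Shparlinski~\cite{Shp} about linear equations in Farey fractions. Its proof uses exponential sums averaged over prime moduli, estimates of Nair and Tenenbaum, and moments of the Hooley function. We obtain what is needed from a telescoping product (Lemma~\ref{lem:F}). Once the denominators are fixed, each numerator in turn is confined to one residue class, and the product of the moduli is a least common multiple. For equations with all coefficients equal to $\pm1$, bounds of this shape go back to Montgomery and Vaughan~\cite{MV}. Bloom and Kuperberg~\cite{BK} also recover numerators from congruences, after a parametrisation by relative greatest common divisors, and they survey the earlier work.

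Second, the power saving for inhomogeneous equations in Egyptian fractions is derived in~\cite{AKOS} by adapting the method of Konyagin and Korolev~\cite{KK1,KK2}. This involves smooth numbers, a decomposition of powerful numbers and the balancing of two ranges. We keep the idea of singling out two denominators, and also the observation of Karatsuba~\cite{Kar} that a prime power cannot occur in only one denominator. One averaging over pairs then replaces the rest and doubles the saving of~\cite{AKOS} (Lemma~\ref{lem:E}). In both lemmas we work with the denominators that remain after cancellation against the coefficients, which makes uniformity automatic.

Third, the bound on $\#\cP_2(\Q;H,f)$ is proved in~\cite{AKOS} through several layers of factorisations and a fourfold dyadic decomposition. We write the product of the off-diagonal entries in lowest terms, and both devices become unnecessary. As in~\cite{AKOS}, one square root is saved on the denominator and another by counting squares in a progression. For the latter, a difference of two squares replaces the appeal to~\cite{BGP}.

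Fourth, Egyptian matrices of rank two are divided in~\cite{AKOS} into four classes and counted with the help of a separate study of $3\times3$ determinants. We note that in all classes but one the matrix consists of two blocks of rank one.

The remaining linear algebra follows known lines, with fewer cases. The parameter $t$ in Section~\ref{sec:rank} comes from the method of Blomer and Li~\cite{BL} as refined by Mohammadi, Ostafe and Shparlinski~\cite{MOS}. The use of the Laplace expansion, and of the two coefficients $f_{n-1}$ and $f_{n-2}$, is taken from~\cite{AKOS}. See~\cite{MaOS} for the same scheme over multiplicative groups of finite rank.

\subsection{Notation}
We use $U\ll V$ and $U=O(V)$ interchangeably, and $U\le H^{\alpha+o(1)}$ means that $U\ll_\varepsilon H^{\alpha+\varepsilon}$ for each $\varepsilon>0$. A rational number has \emph{polynomial height} if its numerator and denominator are at most $H^{O(1)}$ in absolute value. Implied constants may depend on this exponent, on the dimensions and on the number of variables. The denominator of a rational number is always taken positive and in lowest terms.

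The sets $\cD_n(\U;H,\delta)$ and $\cP_n(\U;H,f)$ are empty unless $\delta$ and the coefficients of $f$ have polynomial height, so we assume this in the proofs.

\section{Main results}

The theorems are numbered as in~\cite{AKOS}.

\subsection{Bounds for $\Q$}

\begin{theorem}\label{thm:rankQ}
If $n\ge m>r\ge1$, then
\[
\#\cL_{m,n,r}(\Q;H)\ll\begin{cases}
H^{2mr+nr+n-r^2-r+o(1)},&\text{if }2m\ge n+r,\\
H^{2nr+2m-2r},&\text{if }2m<n+r.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:detQ}
The following bound is uniform in $\delta\in\Q$:
\[
\#\cD_n(\Q;H,\delta)\le\begin{cases}
H^{4+o(1)},&\text{if }n=2,\\
H^{2n^2-n+o(1)},&\text{if }n\ge3.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:polQ}
The following bound is uniform in $f\in\Q[X]$:
\[
\#\cP_n(\Q;H,f)\le\begin{cases}
H^{2+o(1)},&\text{if }n=2,\\
H^{n^2+o(1)},&\text{if }n\ge3.
\end{cases}
\]
\end{theorem}

These are the bounds of~\cite{AKOS}, except that the second case of Theorem~\ref{thm:rankQ} no longer has a factor $H^{o(1)}$.

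\subsection{Bounds for $\Z^{-1}$}

\begin{theorem}\label{thm:rankE}
If $n\ge m>r\ge1$, then
\[
\#\cL_{m,n,r}(\Z^{-1};H)\ll\begin{cases}
H^{n+o(1)},&\text{if }r=1,\\
H^{\max\{2n,\,m+n+1\}+o(1)},&\text{if }r=2,\\
H^{mr+(n-r)(r+1)/2+o(1)},&\text{if }r\ge3,\ 2m\ge n+r,\\
H^{nr+m-r},&\text{if }r\ge3,\ 2m<n+r.
\end{cases}
\]
\end{theorem}

For $r=2$, the exponent in~\cite{AKOS} is $7$ if $m=n=3$ and $2n+m-3$ otherwise. Ours is never larger, and it is smaller whenever $m\ge4$ and $n\ge5$.

\begin{theorem}\label{thm:detE}
Uniformly in $\delta\in\Q\setminus\{0\}$,
\[
\#\cD_n(\Z^{-1};H,\delta)\le\begin{cases}
H^{o(1)},&\text{if }n=2,\\
H^{n^2-n/2-1/(n-1)+o(1)},&\text{if }n\ge3.
\end{cases}
\]
For singular matrices,
\[
\#\cD_n(\Z^{-1};H,0)\le\begin{cases}
H^{2+o(1)},&\text{if }n=2,\\
H^{7+o(1)},&\text{if }n=3,\\
H^{n^2-n/2+o(1)},&\text{if }n\ge4.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:polE}
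The nilpotent $2\times2$ matrices satisfy
\[
\#\cP_2(\Z^{-1};H,X^2)=\frac{24}{\pi^2}H\log H+O(H).
\]
In all other cases, uniformly in $f\in\Q[X]$,
\[
\#\cP_n(\Z^{-1};H,f)\le\begin{cases}
H^{o(1)},&\text{if }n=2,\ f\ne X^2,\\
H^{3+o(1)},&\text{if }n=3,\\
H^{n^2/2-1/(n-1)+o(1)},&\text{if }n\ge4,\ f_{n-1}\ne0,\\
H^{n^2/2+o(1)},&\text{if }n\ge4,\ f_{n-1}=0.
\end{cases}
\]
\end{theorem}

For $n=3$ and $\delta\neq0$, the exponent in Theorem~\ref{thm:detE} equals $7$, as in~\cite{AKOS}. For $n\ge4$, the saving $1/(n-1)$ in Theorems~\ref{thm:detE} and~\ref{thm:polE} replaces the saving $1/(2n-2)$ of~\cite{AKOS}.

\subsection{On the tightness of the bounds}
As noted in~\cite{AKOS}, repeating a row of an $r\times n$ matrix of full rank gives
\begin{equation}\label{eq:lower}
\#\cL_{m,n,r}(\U;H)\gg N^{nr}.
\end{equation}
Thus the exponent $2n$ for $r=2$ in Theorem~\ref{thm:rankE} is exact for all $n>m\ge3$. In~\cite{AKOS} this is shown for $m=3$.

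\section{Preliminary results}

\subsection{Bounds on some arithmetic functions}
We quote two textbook facts, see~\cite[Chapter~XVIII]{HW}. The first is the \emph{divisor bound}: a non-zero integer of absolute value at most $H^{O(1)}$ has at most $H^{o(1)}$ divisors. The second is needed only for the asymptotic formula in Theorem~\ref{thm:polE}. There are $6x/\pi^2+O(\sqrt x)$ squarefree positive integers up to $x$, and so partial summation gives
\begin{equation}\label{eq:sqfree}
\sum_{d\le H}\frac{\mu^2(d)}{d}=\frac{6}{\pi^2}\log H+O(1).
\end{equation}

\subsection{Squares among shifted fractions}
The next lemma is used only for the case $n=2$ of Theorem~\ref{thm:polQ}.

\begin{lemma}\label{lem:sq}
Let $\Delta\in\Q$ have polynomial height and let $1\le T\le H^2$ be real. Then $\Delta-z$ is a square in $\Q$ for at most $TH^{o(1)}$ values $z\in\cF(T)$.
\end{lemma}

\begin{proof}
With $\Delta=w/s$ and $z=a/b$ in lowest terms, the condition is that
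\[
sb(wb-sa)=u^2
\]
for an integer $u\ge0$. A prime dividing $b$ but not $s$ does not divide $wb-sa$, so it occurs in $b$ to an even power. Hence $b$ is a square times a divisor of $s$, and takes at most $T^{1/2}H^{o(1)}$ values.

Fix $b$, and let $(a_0,u_0)$ be the solution with the least $u$. Any other solution satisfies
\[
(u-u_0)(u+u_0)=s^2b\,(a_0-a).
\]
Thus $u-u_0=d_1v_1$ and $u+u_0=d_2v_2$ for positive integers with $d_1d_2=s^2b$ and $v_1v_2=a_0-a\le2T$. It follows that $u=dv\pm u_0$ for some $d\mid s^2b$ and $v\le\sqrt{2T}$. This leaves at most $T^{1/2}H^{o(1)}$ values of $u$, and $u$ determines $a$.
\end{proof}

\subsection{Counting solutions to some equations}
Throughout this subsection, $c_0,c_1,\ldots,c_k$ are rational numbers of polynomial height with $c_1\cdots c_k\ne0$. In the proofs we multiply them by a common denominator, and so assume that they are integers. For an integer $b_i$ with $1\le|b_i|\le H$, we then let $q_i=|b_i|/\gcd(b_i,c_i)$ be the denominator of $c_i/b_i$. Clearly
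\begin{equation}\label{eq:q}
q_i\le H\qquad\text{and}\qquad b_i\mid c_iq_i.
\end{equation}

In the first lemma, the fractions need not be in lowest terms.

\begin{lemma}\label{lem:F}
The equation
\[
c_1\frac{a_1}{b_1}+\cdots+c_k\frac{a_k}{b_k}=c_0
\]
has at most $H^{k+o(1)}$ solutions in integers with $|a_i|\le H$ and $1\le b_i\le H$.
\end{lemma}

\begin{proof}
Fix $b_1,\ldots,b_k$ and put $L_0=1$ and $L_i=\lcm(q_1,\ldots,q_i)$. If two solutions $(a_j)$ and $(a_j')$ agree for all $j>i$, then
\[
L_{i-1}(a_i-a_i')\frac{c_i}{b_i}=\sum_{j<i}L_{i-1}(a_j'-a_j)\frac{c_j}{b_j}\in\Z.
\]
So $a_i-a_i'$ is divisible by $q_i/\gcd(q_i,L_{i-1})=L_i/L_{i-1}$, which is at most $H$. Choosing $a_k,a_{k-1},\ldots,a_1$ in this order, we therefore have at most
\[
\prod_{i=1}^k\frac{3H}{L_i/L_{i-1}}=\frac{(3H)^k}{L_k}
\]
choices. By~\eqref{eq:q} we have $b_i\mid c_iL_k$, so each value of $L_k$ comes from at most $H^{o(1)}$ tuples $(b_1,\ldots,b_k)$. The number of solutions is thus at most $H^{k+o(1)}\sum_{L\le H^k}1/L\le H^{k+o(1)}$.
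\end{proof}

For $k\ge2$ we write
\[
\vartheta_k=\frac k2-\frac1{k-1},
\]
so that $\vartheta_2=0$ and $\vartheta_3=1$.

\begin{lemma}\label{lem:E}
The equation
\[
\frac{c_1}{b_1}+\cdots+\frac{c_k}{b_k}=c_0
\]
has at most $H^{k/2+o(1)}$ solutions in integers with $1\le|b_i|\le H$. If $k\ge2$, and either $c_0\ne0$ or $k$ is odd, then it has at most $H^{\vartheta_k+o(1)}$ such solutions.
\end{lemma}

\begin{proof}
For $k=1$ there is at most one solution. For $k=2$ there are $O(H)$, and if $c_0\ne0$ the identity $(c_0b_1-c_1)(c_0b_2-c_2)=c_1c_2$ leaves at most $H^{o(1)}$. Let $k\ge3$.

Solutions in which two terms cancel are counted by induction. There are $O(H)$ choices for these two terms, and the other $k-2$ terms sum to $c_0$. This suffices, since $\vartheta_3=1$ and, for $k\ge4$, we have $1+(k-2)/2=k/2$ and $1+\vartheta_{k-2}\le\vartheta_k$.

Now take a solution in which no two terms cancel. For each of the $K=\binom k2\ge3$ pairs $i<j$, let $L_{ij}$ be the least common multiple of the $q_\ell$ with $\ell\ne i,j$. Let $e_1\ge e_2\ge\cdots\ge e_k$ be the exponents of a prime $p$ in $q_1,\ldots,q_k$, arranged by size. Since the sum of the $c_i/b_i$ is an integer, each $q_i$ divides the least common multiple of the others, and so $e_1=e_2$. The exponent of $p$ in $\prod_{i<j}L_{ij}$ is therefore
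\[
(K-1)e_1+e_3\le\frac{K-1}{2}(e_1+e_2+e_3).
\]
Consequently
\[
\prod_{i<j}L_{ij}\le(q_1\cdots q_k)^{(K-1)/2}\le H^{k(K-1)/2}=H^{K\vartheta_k},
\]
and $L_{ij}\le H^{\vartheta_k}$ for some pair. Choose this pair and the value of $L_{ij}$ in $O(H^{\vartheta_k})$ ways. For $\ell\ne i,j$ we have $b_\ell\mid c_\ell L_{ij}$ by~\eqref{eq:q}, which leaves $H^{o(1)}$ choices for these $b_\ell$. Now $c_i/b_i+c_j/b_j$ is a known non-zero number, and the case $k=2$ leaves $H^{o(1)}$ choices for $(b_i,b_j)$.
\end{proof}

\begin{cor}\label{cor:eq}
With all variables in $\cS$, the equations
\[
\sum_{i=1}^kc_ix_i=c_0\qquad\text{and}\qquad\sum_{i=1}^kc_ix_iy_i=c_0
\]
have at most $N^{k/2+o(1)}$ and $N^{k+o(1)}$ solutions, respectively. If $\cS=\cE(H)$, $k\ge2$, and either $c_0\ne0$ or $k$ is odd, then these bounds improve to $H^{\vartheta_k+o(1)}$ and $H^{2\vartheta_k+o(1)}$.
\end{cor}

\begin{proof}
The first equation is covered by Lemmas~\ref{lem:F} and~\ref{lem:E}. In the second, a pair with $x_iy_i=0$ can be chosen in $O(N)$ ways and then deleted, so we may assume that there is none. (For $\cS=\cE(H)$ this is automatic.) Form each product $x_iy_i$ by multiplying numerators and denominators, without cancelling. This gives a solution counted by Lemma~\ref{lem:F} or Lemma~\ref{lem:E} with $H^2$ in place of $H$. By the divisor bound, each such solution arises at most $H^{o(1)}$ times.
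\end{proof}

\section{Proof of Theorem~\ref{thm:rankQ}}\label{sec:rank}

We argue for both choices of $\U$. Permuting rows and columns costs a constant factor, so it suffices to count the matrices
\[
A=\begin{pmatrix}B&C\\ RB&RC\end{pmatrix}
\]
in which $B$ is an invertible $r\times r$ block. The entries of $R=(RB)B^{-1}$ have polynomial height. Let $t\le r$ be the largest number of non-zero entries in a row of $R$.

Each row of $RB$ lies in the span of some $t$ rows of $B$. Such a span contains $O(N^t)$ vectors with entries in $\cS$, because it projects injectively onto a suitable set of $t$ coordinates. Hence there are $O(N^{r^2+t(m-r)})$ choices for $B$ and $R$.

If $t\le1$, we choose $C$ freely and obtain $O(N^{nr+m-r})$ matrices. If $t\ge2$, let $\rho$ be a row of $R$ with $t$ non-zero entries. Every column $x$ of $C$ satisfies $\rho x-y=0$ for some $y\in\cS$. This equation involves $t+1$ variables and leaves $r-t$ coordinates of $x$ free. By Corollary~\ref{cor:eq}, there are at most $N^{r-(t-1)/2+o(1)}$ choices for each column. We obtain at most $N^{E(t)+o(1)}$ matrices, where
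\begin{align*}
E(t)&=r^2+t(m-r)+(n-r)\left(r-\frac{t-1}{2}\right)\\
&=nr+m-r+\frac{t-1}{2}(2m-n-r).
\end{align*}
If $2m\ge n+r$, then $E(1)\le E(t)\le E(r)$. Otherwise $E(t)\le E(1)-1/2$ for $t\ge2$. Therefore
\begin{equation}\label{eq:rank}
\#\cL_{m,n,r}(\U;H)\ll\begin{cases}
N^{mr+(n-r)(r+1)/2+o(1)},&\text{if }2m\ge n+r,\\
N^{nr+m-r},&\text{if }2m<n+r.
\end{cases}
\end{equation}
The theorem is the case $N=H^2$.

\section{Proof of Theorem~\ref{thm:detQ}}

\subsection{The case $n=2$}
Corollary~\ref{cor:eq} bounds the number of solutions of $x_1y_1-x_2y_2=\delta$ by $N^{2+o(1)}=H^{4+o(1)}$.

\subsection{The case $n\ge3$}\label{sec:det}
Again we allow both choices of $\U$. For $m=n>r$, the exponent in~\eqref{eq:rank} is $n^2-(n-r)(2n-r-1)/2\le n^2-n/2$. Summing over the ranks gives
\begin{equation}\label{eq:sing}
\#\cD_n(\U;H,0)\le N^{n^2-n/2+o(1)}\qquad\text{for all }n\ge2.
\end{equation}

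For $\delta\ne0$, we expand along the first row $(x_1,\ldots,x_n)$ and get
\[
c_1x_1+\cdots+c_nx_n=\delta,
\]
where the cofactors $c_i$ depend only on the other rows.

If no cofactor vanishes, we choose the other rows in $O(N^{n^2-n})$ ways. Corollary~\ref{cor:eq} then leaves at most $N^{n/2+o(1)}$ first rows.

Otherwise $c_i=0$ for some $i$, and $c_j\ne0$ for some $j$ because $\delta\neq0$. The singular submatrix belonging to $c_i$ is counted by~\eqref{eq:sing}. There are $2n-1$ entries outside it, and one of them, $x_j$, is determined by the rest of the matrix. These matrices thus number at most
\begin{equation}\label{eq:degen}
N^{(n-1)^2-(n-1)/2+(2n-2)+o(1)}=N^{n^2-n/2-1/2+o(1)}.
\end{equation}
So $\#\cD_n(\U;H,\delta)\le N^{n^2-n/2+o(1)}$ for every $\delta$, and we take $N=H^2$.

\section{Proof of Theorem~\ref{thm:polQ}}

\subsection{The case $n=2$}
Put $\Delta=f_1^2/4-f_0$. A matrix $(x_{ij})$ with characteristic polynomial $f$ satisfies
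\[
x_{11}+x_{22}=-f_1,\qquad \Delta-x_{12}x_{21}=\left(\frac{x_{11}-x_{22}}{2}\right)^2.
\]
Hence each pair $(x_{12},x_{21})$ belongs to at most two such matrices. There are $O(H^2)$ pairs with $x_{12}x_{21}=0$. For any other pair, write $x_{12}x_{21}=a/b$ in lowest terms. The two numerators have product $ga$ and the two denominators have product $gb$, for some positive integer $g\le H^2$. Thus $a/b\in\cF(H^2/g)$, and at most $H^{o(1)}$ pairs correspond to given $g$ and $a/b$. By Lemma~\ref{lem:sq}, the number of these pairs is at most
\[
H^{o(1)}\sum_{g\le H^2}\frac{H^2}{g}\le H^{2+o(1)}.
\]

\subsection{The case $n\ge3$}\label{sec:pol}
For either $\U$, a matrix $(x_{ij})\in\cP_n(\U;H,f)$ satisfies
\begin{equation}\label{eq:two}
\sum_{i=1}^nx_{ii}=-f_{n-1},\qquad
\sum_{i<j}x_{ij}x_{ji}=\sum_{i<j}x_{ii}x_{jj}-f_{n-2}.
\end{equation}
By Corollary~\ref{cor:eq}, the first equation allows at most $N^{n/2+o(1)}$ diagonals. For each of them, the second allows at most $N^{n(n-1)/2+o(1)}$ choices of the other entries. Hence $\#\cP_n(\U;H,f)\le N^{n^2/2+o(1)}$, and we take $N=H^2$.

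\section{Proof of Theorem~\ref{thm:rankE}}

\subsection{The case $r=1$}\label{sec:r1}
Consider matrices $(1/b_{ij})$ of rank one, of any fixed shape with at most $n$ rows and at most $n$ columns. The integer matrix $(b_{ij})$ also has rank one. Its rows are integer multiples of one primitive vector, so $b_{ij}=u_iv_j$ with integers $u_i$ and $v_j$. Take a set of at most $n$ positions which meets every row and every column, and fill these positions in $O(H^n)$ ways. Each $u_i$ and each $v_j$ divides one of the chosen $b_{ij}$. So there are at most $H^{n+o(1)}$ matrices.

\subsection{The case $r=2$}
If the rows of $A$ fall into only two classes under proportionality, then $A$ consists of two matrices of rank one. The same holds for the columns. By Section~\ref{sec:r1}, there are at most $H^{2n+o(1)}$ such $A$.

For the other matrices we may assume that the first three rows are pairwise non-proportional, and likewise the first three columns. Write $A=UV$ with $U$ of size $m\times2$ and $V$ of size $2\times n$. Every $2\times2$ minor of the top left $3\times3$ block of $A$ is the product of a non-zero minor of $U$ and a non-zero minor of $V$, and so is non-zero.

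Choose the top left $2\times3$ block in $O(H^6)$ ways. For each $i\ge3$, the minor in rows $1,2,i$ and columns $1,2,3$ vanishes. This is a linear equation with non-zero coefficients in the first three entries of row $i$, and it has at most $H^{1+o(1)}$ solutions by Lemma~\ref{lem:E}. In the same way, for each $j\ge4$ the minor in rows $1,2,3$ and columns $1,2,j$ leaves at most $H^{1+o(1)}$ choices for the first three entries of column $j$. The first two rows and columns are now known, and they determine $A$. The total is at most
\[
H^{6+(m-2)+(n-3)+o(1)}=H^{m+n+1+o(1)}.
\]

\subsection{The case $r\ge3$}
This is~\eqref{eq:rank} with $N=H$.

\section{Proof of Theorem~\ref{thm:detE}}

\subsection{The case $n=2$}
By Corollary~\ref{cor:eq}, the equation $x_1y_1-x_2y_2=\delta$ has at most $H^{2+o(1)}$ solutions. For $\delta\ne0$ it has at most $H^{o(1)}$, since $\vartheta_2=0$.

\subsection{The case $n\ge3$}
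For $\delta=0$ we use Theorem~\ref{thm:rankE} with $r=1,2$ if $n=3$, and~\eqref{eq:sing} if $n\ge4$.

For $\delta\ne0$ we return to Section~\ref{sec:det}. When no cofactor vanishes, Corollary~\ref{cor:eq} now leaves at most $H^{\vartheta_n+o(1)}$ first rows, which gives at most $H^{n^2-n/2-1/(n-1)+o(1)}$ matrices. The bound~\eqref{eq:degen} for the other matrices is no larger, since $1/(n-1)\le1/2$.

\section{Proof of Theorem~\ref{thm:polE}}

\subsection{The case $n=2$ and $f\ne X^2$}
If $f_0\ne0$, then Theorem~\ref{thm:detE} applies. Otherwise $f_1\ne0$, and Lemma~\ref{lem:E} allows at most $H^{o(1)}$ diagonals for the matrix $(1/b_{ij})$. The relation $b_{12}b_{21}=b_{11}b_{22}$ then leaves at most $H^{o(1)}$ choices for the other two entries.

\subsection{The case $n=2$ and $f=X^2$}
The conditions on $(1/b_{ij})$ are $b_{22}=-b_{11}$ and $b_{12}b_{21}=-b_{11}^2$. The resulting count is quoted in~\cite{AKOS} from~\cite{BKS}, but it can be done directly. The signs of $b_{11}$ and $b_{12}$ are free and determine the other two signs. Moreover,
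\[
|b_{12}|=du^2,\qquad|b_{21}|=dv^2,\qquad|b_{11}|=duv
\]
for a unique squarefree $d\le H$ and unique positive integers $u,v\le\sqrt{H/d}$, and every such triple occurs. Hence
\[
\#\cP_2(\Z^{-1};H,X^2)=4\sum_{d\le H}\mu^2(d)\left\lfloor\sqrt{H/d}\right\rfloor^2
=4H\sum_{d\le H}\frac{\mu^2(d)}{d}+O(H),
\]
where we have used $\sum_{d\le H}\sqrt{H/d}\ll H$. It remains to apply~\eqref{eq:sqfree}.

\subsection{The case $n\ge3$}
Section~\ref{sec:pol} gives the bound $H^{n^2/2+o(1)}$. If $f_{n-1}\ne0$, then the first equation in~\eqref{eq:two} has at most $H^{\vartheta_n+o(1)}$ solutions, which lowers the exponent by $1/(n-1)$. If $n=3$, then both equations in~\eqref{eq:two} have $k=3$ terms, and Corollary~\ref{cor:eq} gives $H^{\vartheta_3+2\vartheta_3+o(1)}=H^{3+o(1)}$.

\section{Comments}

Lemma~\ref{lem:F} does not recover the whole theorem of~\cite{Shp}, which has a power of $\log H$ in place of $H^{o(1)}$ and allows larger coefficients and more general boxes. None of these refinements is needed for the matrix problems.

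Our arguments also give the exact exponent for wide Egyptian matrices of any rank:
\[
\#\cL_{m,n,r}(\Z^{-1};H)=H^{nr+o(1)}\qquad\text{if }n-r\ge3(m-r)>0.
\]
The lower bound is~\eqref{eq:lower}. For the upper bound, consider the parameter $t$ of Section~\ref{sec:rank}, which is now positive. If $t=1$, then the matrix consists of $r$ matrices of rank one, and Section~\ref{sec:r1} applies. If $t=2$, then using $\vartheta_3=1$ lowers the exponent $E(2)$ to $nr+2(m-r)-(n-r)\le nr$. If $t\ge3$, then $E(t)\le nr+(3-t)(m-r)/2\le nr$.

\end{document}
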